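\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{remark}{Remark}

\def\O{{\mathcal O}}
\def\E{{\mathcal E}}
\def\CC{{\mathcal C}}
\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\P{{\mathbb P}}
\def\pp{{\mathfrak p}}
\def\mm{{\mathfrak m}}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{Algebraic points on elliptic surfaces that lie on no rational curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baragar and McKinnon showed that on many elliptic surfaces over number
fields, an algebraic point lying on only finitely many rational curves
gives rise to an algebraic point lying on none. We prove their
conclusion with no finiteness hypothesis, for all elliptic surfaces with
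a section that satisfy a congruence condition at one prime. The
condition holds for a positive proportion of the surfaces of each
geometric genus at least two. For example, the point $(x,y,t)=(2,4,2)$
on the surface $(t^3-t)(y^2-x^3-x-1)=30$ lies on no rational curve. For
K3 surfaces satisfying the analogous condition, we weaken the hypothesis
from finiteness to bounded degree over the base, and we find, for every
$d$, algebraic points on no rational curve of degree at most $d$ over
the base.
\end{abstract}
\maketitle

\section{Introduction}

The background to this paper is a statement that goes back to Bogomolov
in 1981 (see \cite{BT1}).

\begin{conjecture}\label{bogomolov}
If $X$ is a K3 surface over a number field $k$, then the rational curves
on $X_{\overline k}$ cover $X(\overline k)$.
\end{conjecture}

A surface that is not uniruled has only countably many rational curves,
so most of its complex points lie on none of them. This says nothing
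about algebraic points, and the curves to be avoided can be plentiful:
on an elliptic K3 surface they are dense in the complex topology
\cite{Ba}. Baragar and McKinnon \cite[Theorem~2.1]{BM} proved the
following conditional result. Let $X\to\P^1$ be an elliptic surface over
$k$ with a section and at least five nodal fibres, whose nonzero
$2$-torsion forms an irreducible curve of positive genus. If an
algebraic point $P$ of a smooth fibre lies on only finitely many
rational curves, then some point $Q$ with $[2]^nQ=P$ lies on none. They
give no example of a point $P$ satisfying the hypothesis.

Our main theorem (Theorem~\ref{main}) removes the hypothesis on the
rational curves through $P$, for surfaces with a certain kind of
reduction at one prime. Its conclusion holds for every $P$ whose fibre
avoids finitely many residue classes, with $n$ independent of $P$, and
the resulting points are Zariski dense. It needs no assumption on nodal
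fibres or on $2$-torsion. For each geometric genus $p_g\geq2$, it
applies to a positive proportion of all Weierstrass equations over
$\mathbb Z$, and almost all of these satisfy the geometric hypotheses of
\cite{BM}. In section~\ref{example} we use it to write down a point,
defined over $\Q$, that lies on no rational curve.

The K3 case $p_g=1$ is just beyond the reach of the main theorem, and we
do not settle Conjecture~\ref{bogomolov}. For K3 surfaces with the
analogous reduction, Theorem~\ref{alternative} replaces the hypothesis
of \cite{BM} by the weaker one that the rational curves through $P$ have
bounded degree over $\P^1$. It also gives, unconditionally and for each
$d$, algebraic points on no rational curve of degree at most $d$ over
$\P^1$, whatever its arithmetic genus or field of definition.

Over $\C$, Ulmer \cite{Ul} proved that a very general elliptic surface
with a section and $p_g\geq2$ has no rational curves besides the section
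and the components of singular fibres. He reports that other examples
come from a construction of Bogomolov and Tschinkel
\cite[Remark~6.11]{BT2}. A theorem about very general surfaces gives no
surface over a number field. Over $\Q$, Garcia-Fritz and Pasten
\cite[\S7.4]{GP} obtain an elliptic surface with finitely many rational
curves by assuming a conjecture of Ulmer. We do not prove that our
surfaces have finitely many rational curves. We know of no earlier
unconditional example of an algebraic point on no rational curve of a
simply connected elliptic surface with a section over a number field.

The proof is by degeneration. Modulo a prime, our surfaces break into a
product $E_0\times\P^1$ and some tails, attached along fibres. The limit
of a rational curve is a tree, and one of its components covers a line
$\{e\}\times\P^1$. That linear equivalence on the tails constrains where
such limits meet an elliptic double curve is familiar from the work of
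Chen on K3 surfaces \cite{Ch} (see also \cite{CGL}). At first sight
these constraints are useless here, because every point of
$E_0(\overline\F_p)$ is torsion. However, they apply to each branch of
the tree separately, and they force the cover of $\{e\}\times\P^1$ to be
highly ramified at every tail when $e$ has large order. Three tails then
contradict Hurwitz's Theorem, just as three multiple fibres would
(compare \cite{Ca}). The use of division points comes from \cite{BM}.
Maulik and Poonen \cite{MP} used $p$-adic open sets to avoid countably
many subvarieties in another setting, and the rings in
Lemma~\ref{key} are those of formal patching \cite{HH}.

\section{Main Theorem}\label{maintheorem}

We begin with some definitions. A rational curve is an irreducible curve
over $\overline k$ of geometric genus zero, possibly singular. Allowing
curves over $\C$ would change nothing, since the maps from $\P^1$ of a
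given degree that send $0$ to a given algebraic point form a scheme of
finite type over $\overline k$.

Let $\pi\colon X\to\P^1$ be the smooth, relatively minimal elliptic
surface over a number field $k$ with Weierstrass equation
\[
y^2=x^3+Ax+B,
\]
where $A,B\in k[T_0,T_1]$ are forms of degrees $4h$ and $6h$, and
$\Delta=4A^3+27B^2\neq0$. We always assume that the equation is minimal:
no linear form $\ell$ over $\overline k$ has both $\ell^4\mid A$ and
$\ell^6\mid B$. For $h\geq1$ we have $p_g=h-1$. The surface is rational
if $h=1$, a K3 surface if $h=2$, and of Kodaira dimension one if
$h\geq3$. We put $t=T_0/T_1$, and write $\E$ for the generic fibre and
$[n]$ for multiplication by $n$. The degree of a curve on $X$ will mean
its degree over $\P^1$.

Let $\pp$ be a prime of $k$ with residue characteristic $p\geq5$. Let
$K$ be the completion of the maximal unramified extension of $k_\pp$,
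and fix an embedding of $\overline k$ in $\overline K$. The letter $L$
will denote a finite extension of $K$, with valuation ring $\O$, maximal
ideal $\mm$, and residue field $\F=\overline\F_p$. A bar over a
polynomial or function denotes its reduction.

We say that $X$ has \emph{constant reduction} at $\pp$ if $A$ and $B$
are integral at $\pp$ and
\[
\overline A=aG^4,\qquad \overline B=bG^6,
\]
where $G\in\F[T_0,T_1]$ is a nonzero form of degree $h$, and $a,b\in\F$
satisfy $4a^3+27b^2\neq0$. Away from the zeros of $G$, the map
$(x,y)\mapsto(x/G^2,y/G^3)$ then identifies the reduced equation with
the product of $\P^1$ and the elliptic curve
\[
E_0\colon\ y^2=x^3+ax+b .
\]
We call a point $Q\in X(\overline k)$ \emph{admissible} if $\pi(Q)$ does
not reduce to a zero of $G$. The fibre through such a point is smooth
and has good reduction $E_0$, so $Q$ has a reduction
\[
\rho(Q)\in E_0(\F).
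\]
In the same way, if $F$ is a valued field extending $K(t)$ with its
Gauss valuation, and $\kappa$ is the residue field of $F$, then
reduction gives a homomorphism $\rho\colon\E(F)\to E_0(\kappa)$. These
notions are unaffected by a change of the coordinates $T_0,T_1$ by an
element of $\mathrm{GL}_2(\O)$.

\begin{theorem}\label{main}
Suppose that $X$ has constant reduction at $\pp$, and that $G$ has at
least three distinct zeros in $\P^1(\F)$. Then there is a finite
subgroup $\Gamma\subset E_0(\F)$ with the following properties.
\begin{enumerate}
\item If an admissible point $Q$ lies on a rational curve, then the
order of $\rho(Q)$ in $E_0(\F)/\Gamma$ is $p^i$ or $2p^i$ for some
$i\geq0$.
\item If $P$ is admissible and $n$ is prime to $p$, then at most
$4\,\#\Gamma$ of the $n^2$ points $Q$ with $[n]Q=P$ lie on rational
curves.
\end{enumerate}
In particular, if $4^j>4\,\#\Gamma$, then for every admissible $P$ there
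is an algebraic point $Q$ with $[2]^jQ=P$ that lies on no rational
curve. The algebraic points that lie on no rational curve are Zariski
dense in $X$.
\end{theorem}

The proof uses four lemmas. In the last three we assume that $X$ has
constant reduction at $\pp$. The first is standard.

\begin{lemma}\label{extend}
Let $R$ be a two-dimensional regular local ring with residue field $\F$,
or the ring $\O[[t,v]]/(tv-\lambda)$ with $0\neq\lambda\in\mm$. Then
every $\Frac R$-point of an elliptic scheme over $R$ extends to a
section over $R$.
\end{lemma}

\begin{proof}
The second ring is either regular, or has a singularity of type $A_n$,
which is resolved by a chain of projective lines. In all cases, further
blowups of closed points resolve the indeterminacy of the given point.
We obtain a proper map $S\to\Spec R$, an isomorphism away from the
closed point, and a morphism from $S$ to the elliptic scheme. The closed
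fibre of $S$ is a point or a connected union of projective lines, so its
image is a point. The image of $S$ is therefore finite and birational
over the normal scheme $\Spec R$, and hence is a section.
\end{proof}

Next we define $\Gamma$. Let $\beta$ be a zero of $G$, and choose
coordinates in which $\beta$ is the point $t=0$. The completed local
ring of $\P^1_\O$ at $\beta$ is $\O[[t]]$, and the Gauss valuation on
its fraction field has residue field $\F((t))$. Thus a point
$\tau\in\E(\Frac\O[[t]])$ has a reduction
$\rho(\tau)\in E_0(\F((t)))=E_0(\F[[t]])$. Let
$\rho_\beta(\tau)\in E_0(\F)$ be the value of $\rho(\tau)$ at $t=0$.

\begin{lemma}\label{tail}
There is a finite subgroup $\Gamma_\beta\subset E_0(\F)$ that contains
$\rho_\beta(\tau)$ for every $L$ and every $\tau\in\E(\Frac\O[[t]])$.
\end{lemma}

\begin{proof}
Enlarging $L$ does not change $\rho_\beta(\tau)$, so we do this freely.
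Regard $A$, $B$, $\Delta$ and $G$ as polynomials in $t$. Since
$\overline\Delta\neq0$ and $\overline\Delta(0)=0$, we may translate $t$
by an element of $\mm$ so that $\Delta(0)=0$. From now on we use only
the following properties of the polynomials $A,B\in\O[t]$:
\begin{itemize}
\item $\overline A=aG^4$ and $\overline B=bG^6$ for some nonzero
$G\in\F[t]$;
\item $\Delta(0)=0$, but $t^4\nmid A$ or $t^6\nmid B$.
\end{itemize}
Let $Z$ be the set of zeros $z$ with $0<|z|<1$ of the nonzero
polynomials among $A$, $B$ and $\Delta$. We may assume that
$Z\subset\O$, and we argue by induction on $\#Z$.

Let $\mu\geq1$ be the order of $G$ at $0$. By Weierstrass preparation,
$\Delta$ is a unit of $\O[[t]]$ times a product of $12\mu$ factors
$t-z$, with $z\in Z\cup\{0\}$. The same is true of $A$, with $4\mu$
factors, if $a\neq0$, and of $B$, with $6\mu$ factors, if $b\neq0$. If
$Z$ were empty, then $t^{12\mu}\mid\Delta$ and one of the relations
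$t^{4\mu}\mid A$ and $t^{6\mu}\mid B$ would hold. Then both would hold,
which we have excluded. So $Z$ is not empty.

Fix $\lambda\in\mm$ with $|\lambda|=\max_{z\in Z}|z|$, and let
$R=\O[[t,v]]/(tv-\lambda)$. This is a normal domain containing
$\O[[t]]$, and each $(t-z)/t=1-(z/\lambda)v$ is a unit in it. Hence
$\Delta/t^{12\mu}$ is a unit of $R$, and one of $A/t^{4\mu}$ and
$B/t^{6\mu}$ lies in $R$. By normality, so does the other. The equation
\begin{equation}\label{neck}
y^2=x^3+(A/t^{4\mu})x+B/t^{6\mu}
\end{equation}
therefore defines an elliptic scheme over $R$, and by
Lemma~\ref{extend} the point $\tau$ extends to a section of it.

The scheme $\Spec R/\mm R$ has two branches, $\Spec\F[[t]]$ and
$\Spec\F[[v]]$. Over the first, we have identified \eqref{neck} with
$E_0$, and the section is $\rho(\tau)$. Its value at the closed point is
thus $\rho_\beta(\tau)$. To describe the second branch, put
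\[
s=t/\lambda=1/v,\qquad A_1(s)=A(\lambda s)/\lambda^{4\mu},\qquad
B_1(s)=B(\lambda s)/\lambda^{6\mu}.
\]
The valuation of this branch restricts on $\O[[t]]$ to the Gauss
valuation in $s$. The coefficients of \eqref{neck} are $v^{4\mu}A_1$ and
$v^{6\mu}B_1$, so $A_1,B_1\in\O[s]$. We obtain an elliptic curve
\[
E_1\colon\ y^2=x^3+\overline{A_1}\,x+\overline{B_1}
\]
over $\F(s)$, which has good reduction $E_0$ at $s=\infty$. An element
of $\O[[t]]$ is a power series in $s$ whose coefficients tend to zero,
so the Gauss valuation in $s$ on $\Frac\O[[t]]$ has residue field
$\F(s)$. Thus $\tau$ reduces to a point $\tau'\in E_1(\F(s))$, and the
value of $\tau'$ at $s=\infty$ is $\rho_\beta(\tau)$.

Suppose that $E_1$ is not constant, that is, not isomorphic over $\F(s)$
to a curve defined over $\F$. Then $E_1(\F(s))$ is finitely generated,
by the theorem of Lang and N\'eron \cite{LN}. Its image under
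specialization at $s=\infty$ is a finitely generated subgroup of the
torsion group $E_0(\F)$. This image is finite and independent of $L$,
and we take it for $\Gamma_\beta$.

Suppose instead that $E_1$ is constant. Its fibre at $\infty$ is $E_0$,
so $\overline{A_1}=aG_1^4$ and $\overline{B_1}=bG_1^6$ for some nonzero
$G_1\in\F(s)$. Since $G_1^{12}$ is a polynomial, so is $G_1$. After
multiplying $G_1$ by a root of unity, we may assume that the resulting
identification of $E_1$ with $E_0$ agrees at $s=\infty$ with the one we
already have. Now $\tau'\in E_0(\F(s))=E_0(\F)$, so $\tau'$ has the same
value at $s=0$ as at $s=\infty$. The pair $A_1,B_1$ has the two
properties listed above, and its set $Z$ is smaller. Since
$\O[[t]]\subset\O[[s]]$, the inductive hypothesis applies to $\tau$, and
puts the value of $\tau'$ at $s=0$ in a finite group independent of $L$.
\end{proof}

We define $\Gamma$ to be the sum of the groups $\Gamma_\beta$ over the
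zeros $\beta$ of $G$.

Now let $C$ be a rational curve through an admissible point $Q$. The
fibre through $Q$ is smooth, so $C$ dominates $\P^1$. For large $L$, the
function field $L(C)$ is a rational function field containing $L(t)$,
and the generic point of $C$ is a point $\sigma\in\E(L(C))$.

\begin{lemma}\label{component}
For large $L$, there is a generator $u$ of $L(C)$ whose Gauss valuation
extends the Gauss valuation of $L(t)$, and for which
$\rho(\sigma)=\rho(Q)$.
\end{lemma}

\begin{proof}
Let $\P^1_L\to C$ be the normalization, and let $q\in\P^1(L)$ be a point
over $Q$. By blowing up closed points of $\P^1_\O$, we obtain a regular
model $\CC$ of the normalization on which $\pi$ extends to a morphism
$\CC\to\P^1_\O$. The special fibre of $\CC$ is connected, and its
reduced components are projective lines. Let $Y$ be the open part of the
reduced special fibre that lies over $G\neq0$. Near $Y$ the Weierstrass
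equation defines an elliptic scheme, so $\sigma$ is regular along $Y$ by
Lemma~\ref{extend}. This gives a morphism $Y\to E_0$. It is locally
constant, because all components of $Y$ are rational, and its value at
the specialization of $q$ is $\rho(Q)$.

Choose a chain of components, starting with one through the
specialization of $q$, such that the last component $D$ dominates
$\P^1_\F$ and the others do not. Those others are contracted to the
reduction of $\pi(Q)$, so they lie in $Y$. Hence the map $Y\to E_0$
takes the value $\rho(Q)$ on $D\cap Y$. The valuation defined by $D$
therefore extends the Gauss valuation of $L(t)$, and gives
$\rho(\sigma)=\rho(Q)$.

Extend this valuation to $\overline K(C)$. Its value group is that of
$\overline K$. We can therefore write $t$ as a constant times a quotient
of products of linear polynomials in a generator of $\overline K(C)$,
with every factor of absolute value one. The residue of $t$ is
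transcendental over $\F$, so the same is true of one of the factors. We
call this factor $u$, and enlarge $L$ so that $u\in L(C)$. Then the
valuation is the Gauss valuation in $u$.
\end{proof}

With $u$ as in Lemma~\ref{component}, write $t=f(u)$. The reduction
$\overline f\colon\P^1_\F\to\P^1_\F$ is not constant. The next lemma,
which is the main step, shows that it is ramified at every point over
the zeros of $G$ unless $\rho(Q)\in\Gamma$.

\begin{lemma}\label{key}
Suppose that $G$ has at least two distinct zeros. If $\overline f$ maps
a point $c\in\P^1(\F)$ to a zero of $G$ with multiplicity $m$, then
$m\rho(Q)\in\Gamma$.
\end{lemma}

\begin{proof}
After changing $u$ and $t$ by elements of $\mathrm{GL}_2(\O)$, we may
assume that $c=0$, that $\overline f(c)=0$, and that $t=\infty$ is
another zero of $G$. Write $f=f_1/f_2$, where $f_1,f_2\in\O[u]$ are
coprime over $L$ and have nonzero reductions. The reductions need not be
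coprime. For some $r\geq0$ we have
\[
\overline{f_1}=u^{r+m}g_1,\qquad \overline{f_2}=u^{r}g_2,\qquad
g_1(0)g_2(0)\neq0 .
\]
Up to a scalar, the minimal polynomial of $u$ over $L(t)$ is
$\Phi=f_1-tf_2$.

Let $R_1=\O[[t]]$, and let $R_2$ be the $\mm$-adic completion of
$\O[t^{-1}]$. Both rings lie in the $\mm$-adic completion of
$\O[[t]][t^{-1}]$, which is a complete discrete valuation ring with
residue field $\F((t))$. Let $F$ be its fraction field. We factor $\Phi$
over each of $R_1$ and $R_2$, by Hensel's Lemma
\cite[Chapter~III, \S4.3]{Bo}.

Modulo the maximal ideal of $R_1$, we have $\Phi\equiv u^{r+m}g_1$.
Hence $\Phi=\Phi_1\Psi_1$ in $R_1[u]$, where $\Phi_1$ is monic,
$\Phi_1\equiv u^{r+m}$ modulo $(\mm,t)$, and $\Psi_1(0)$ is a unit.
Modulo $\mm R_2$, we have
\[
t^{-1}\Phi\equiv u^r\,(t^{-1}u^mg_1-g_2).
\]
The two factors generate the unit ideal, because the second has constant
term $-g_2(0)\in\F^*$. Hence $t^{-1}\Phi=\Phi_2\Psi_2$ in $R_2[u]$,
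where $\Phi_2$ is monic, $\Phi_2\equiv u^r$ modulo $\mm$, and
$\Psi_2(0)$ is a unit.

The roots of $\Phi$ in $\overline F$ are distinct. Each root $\theta$
defines an embedding $L(u)\to\overline F$ over $L(t)$, and so a point
$\sigma(\theta)\in\E(\overline F)$. For $i=1,2$, put
\[
\tau_i=\sum_{\Phi_i(\theta)=0}\sigma(\theta),
\]
using the group law of $\E$. This sum is Galois invariant, so
$\tau_i\in\E(\Frac R_i)$.

The $r$ roots of $\Phi_2$ are exactly the roots of $\Phi$ with residue
zero. They are all roots of $\Phi_1$, since $\Psi_1(0)$ is a unit. Let
$\theta$ be one of the $m$ remaining roots of $\Phi_1$. Its residue is a
nonzero root of $\overline{\Phi_1}\in\F[[t]][u]$, and this polynomial
becomes $u^{r+m}$ at $t=0$. So the residue of $\theta$ is not in $\F$,
and is therefore transcendental over $\F$. It follows that the embedding
$u\mapsto\theta$ induces the Gauss valuation on $L(u)$. By
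Lemma~\ref{component}, $\rho(\sigma(\theta))=\rho(Q)$. Summing over
these $m$ roots gives
\begin{equation}\label{balance}
\rho(\tau_1)-\rho(\tau_2)=m\rho(Q)\qquad\text{in }E_0(\F((t))).
\end{equation}

The residue field of $\Frac R_2$ is $\F(t)$, so $\rho(\tau_2)$ lies in
$E_0(\F(t))=E_0(\F)$. Since $R_2\subset\O[[t^{-1}]]$, Lemma~\ref{tail}
at the zero $t=\infty$ gives
$\rho(\tau_2)=\rho_\infty(\tau_2)\in\Gamma$. By \eqref{balance},
$\rho(\tau_1)$ is constant as well, and Lemma~\ref{tail} at the zero
$t=0$ gives $\rho(\tau_1)=\rho_0(\tau_1)\in\Gamma$. Hence
$m\rho(Q)\in\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $Q$ be an admissible point on a rational curve, and let $N$ be the
prime-to-$p$ part of the order of $\rho(Q)$ in $E_0(\F)/\Gamma$. Let
$\overline f$ be as above, and write $\overline f(u)=f_0(u^{p^i})$ with
$f_0$ separable, of degree $d$ say. By Lemma~\ref{key}, every point over
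a zero of $G$ has multiplicity divisible by $N$ for $\overline f$, and
hence the same holds for $f_0$. So $f_0$ has at most $d/N$ points over
each of three distinct points. Hurwitz's Theorem gives
\[
2d-2\geq3(d-d/N);
\]
wild ramification only strengthens this inequality. Thus $N\leq2$, which
proves (1).

For (2), suppose that $[n]Q=[n]Q'=P$ and that both $Q$ and $Q'$ lie on
rational curves. Put $T=\rho(Q-Q')$. By (1), $2p^iT\in\Gamma$ for some
$i$. Since $nT=0$ and $p\nmid n$, it follows that $2T\in\Gamma$. There
are at most $4\,\#\Gamma$ such points $T$, and $\rho$ is injective on
the $n$-torsion of the fibre. This proves (2).

Taking $n=2^j$ gives the next assertion. Letting $j$ grow, we see that
each of the infinitely many admissible fibres contains infinitely many
algebraic points on no rational curve. These points are therefore
Zariski dense.
\end{proof}

\begin{remark}\label{proportion}
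Fix $h\geq3$. Every minimal equation over $\mathbb Z$ with
$A\equiv G^4$ and $B\equiv G^6$ modulo $5$, where
$G=T_0^{h-2}T_1(T_0-T_1)$, satisfies the hypotheses of
Theorem~\ref{main}. Ordered by the size of their coefficients, the pairs
$(A,B)$ in this residue class have positive density. Almost all of them
have $\Delta$ squarefree, since that is a nonempty Zariski open
condition. In that case the equation is minimal, and $X$ has $12h$ nodal
fibres. The cubic $x^3+Ax+B$ is then irreducible, since a root $x_0$
would give $\Delta=(A+3x_0^2)^2(4A+3x_0^2)$, and by Hurwitz's Theorem it
defines a curve of genus $6h-2$. These surfaces therefore belong to the
class considered in \cite{BM}.
\end{remark}

\begin{remark}
Every surface $X$ with $h\geq1$ has a base change of degree three to
which Theorem~\ref{main} applies. Choose coordinates so that the fibre
over $(1:0)$ is smooth. Choose $\pp$, with $p\geq5$, so that $A$ and $B$
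are integral and $\Delta(1,0)$ is a unit. Substitute $(H_0,pH_1)$ for
$(T_0,T_1)$, where $H_0=T_0^3-T_0T_1^2$ and $H_1$ is a general integral
cubic form. This cover is unramified over the singular fibres, so the
new equation is minimal. It has constant reduction, with $G=H_0^h$.
\end{remark}

If $X$ is a K3 surface, then $G$ has degree two. The map
$u\mapsto u^N$ shows that ramification over two points cannot contradict
Hurwitz's Theorem. However, it does force the degree to be large.

\begin{theorem}\label{alternative}
Suppose that $X$ has constant reduction at $\pp$, and that $G$ has at
least two distinct zeros. Let $\Gamma$ be as above, and let $n$ be prime
to $p$. If $C$ is a rational curve through an admissible point $Q$, then
the degree of its image $[n]C$ is at least the order of $\rho(Q)$ in
$E_0(\F)/\Gamma$. Consequently, for every $d\geq1$:
\begin{enumerate}
\item The algebraic points that lie on no rational curve of degree at
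most $d$ are Zariski dense in $X$.
\item If $P$ is admissible and every rational curve through $P$ has
degree at most $d$, then at most $d^3\,\#\Gamma$ of the points $Q$ with
$[n]Q=P$ lie on rational curves. In particular, if $4^j>d^3\,\#\Gamma$,
then some $Q$ with $[2]^jQ=P$ lies on no rational curve.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $N$ be the order of $\rho(Q)$ modulo $\Gamma$, and let $u$, $f$ and
$\sigma$ be as above. By Lemma~\ref{key}, $\deg\overline f\geq N$. The
function field of $[n]C$ is the subfield $M=L(t,[n]\sigma)$ of
$L(u)=L(t,\sigma)$. Let $\widehat M$ be its completion for the Gauss
valuation in $u$. The solutions $z$ of $[n]z=[n]\sigma$ form a finite
\'etale scheme over the valuation ring of $\widehat M$. Its special
fibre is split, as it consists of the points $e\in E_0(\F)$ with
$ne=n\rho(Q)$. By Hensel's Lemma, $\sigma$ is defined over $\widehat M$.
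So $M$ is dense in $L(u)$, and has residue field $\F(u)$. Hence
\[
[M:L(t)]\geq[\F(u):\F(t)]=\deg\overline f\geq N ,
\]
which is the first assertion.

At most $\sum_{i\leq d}i^2\,\#\Gamma\leq d^3\,\#\Gamma$ points of
$E_0(\F)$ have order at most $d$ modulo $\Gamma$. On an admissible
fibre, $\rho$ is injective on torsion points of order prime to $p$.
Taking $n=1$, we see that all but finitely many of these torsion points
lie on no rational curve of degree at most $d$, which proves (1). In
(2), if $Q$ lies on a rational curve $C$, then $[n]C$ is a rational
curve through $P$, so $\rho(Q)$ has order at most $d$ modulo $\Gamma$.
Since $\rho$ is injective on the solutions of $[n]Q=P$, this proves (2).
\end{proof}

As in Remark~\ref{proportion}, now with $G=T_0T_1$,
Theorem~\ref{alternative} applies to a positive proportion of the
Weierstrass equations of K3 surfaces over $\mathbb Z$. On any one of
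them, an admissible point whose rational curves have bounded degree,
even if there are infinitely many of them, would disprove
Conjecture~\ref{bogomolov}. We do not know how to find such a point.

\section{An explicit example}\label{example}

Put $g(t)=t^3-t$, and let $X$ be the elliptic surface over $\Q$ with
affine equation
\begin{equation}\label{surface}
g(t)\,(y^2-x^3-x-1)=30,
\end{equation}
fibred by $t$. We will check the following:
\begin{enumerate}
\item $X$ has constant reduction at $5$, and $G$ has three distinct
zeros;
\item $X$ has six nodal fibres, and its nonzero $2$-torsion is an
irreducible curve of genus four, so that $X$ satisfies the geometric
hypotheses of \cite{BM};
\item the group $\Gamma$ is trivial;
\item the point $(x,y,t)=(2,4,2)$ lies on no rational curve.
\end{enumerate}

\subsection{The singular fibres}
Multiplying $x$ by $g^2$ and $y$ by $g^3$ turns \eqref{surface} into a
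Weierstrass equation with $h=3$ and
\[
A=g^4,\qquad B=g^5(g+30),\qquad
\Delta=g^{10}\bigl(4g^2+27(g+30)^2\bigr).
\]
The fibre at infinity is smooth, and the fibres at $t=0,\pm1$ have type
$II^*$. The roots of $4w^2+27(w+30)^2$ are not real, while the critical
values of $g$ are real. So the last factor of $\Delta$ has six simple
zeros, which give six nodal fibres. In particular, the equation is
minimal.

The nonzero $2$-torsion is the curve $x^3+x+1=-30/g(t)$. It is a triple
cover of the $t$-line, totally ramified over $t=0,\pm1$ and simply
ramified over the six nodal fibres. It is therefore irreducible, of
genus four.

Modulo $5$, we have $A\equiv g^4$ and $B\equiv g^6$. Thus $X$ has
constant reduction, the zeros of $G$ are $0$ and $\pm1$, and $E_0$ is
the curve $y^2=x^3+x+1$. In the coordinates of \eqref{surface}, the map
$\rho$ is just the reduction of $(x,y)$.

\subsection{The group $\Gamma$}\label{gamma}
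We follow the proof of Lemma~\ref{tail} at $\beta\in\{0,1,-1\}$, with
coordinate $t-\beta$. Here $\mu=1$. At the zeros of $B$ and $\Delta$
other than those of $g$, we have $g=5w$, where either $w=-6$ or
$31w^2+324w+972=0$. In both cases $w$ is a $5$-adic unit. Since
$g'(\beta)$ is also a unit, every element of $Z$ has absolute value
$|5|$, and we may take $\lambda=5$. Putting $t=\beta+5s$, and then
rescaling $s$ by $g'(\beta)$, we find
\[
E_1\colon\ y^2=x^3+s^4x+s^5(s+1).
\]
This is the generic fibre of a rational elliptic surface over $\F$ with
a fibre of type $II^*$. The zero section and the fibre components span a
unimodular lattice of rank ten, which must be the whole N\'eron--Severi
group. The Mordell--Weil group is the quotient of the N\'eron--Severi
group by this lattice \cite[Theorem~1.3]{Sh}, so $E_1(\F(s))=0$. Hence
$\Gamma=0$.

\subsection{An explicit point}
The group $E_0(\F_5)$ has nine elements: the origin, $(0,\pm1)$,
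$(2,\pm1)$, $(3,\pm1)$ and $(4,\pm2)$. Each nonzero element therefore
has order $3$ or $9$, and Theorem~\ref{main} gives the following.

\begin{theorem}\label{explicit}
Let $(x,y,t)$ be a solution of \eqref{surface} in rational numbers that
are integral at $5$, with $t\equiv\pm2\pmod 5$. Then $(x,y,t)$ lies on
no rational curve on $X$. In particular, $Q=(2,4,2)$ lies on no rational
curve on $X$.
\end{theorem}

The fibre through $Q$ is $y^2=x^3+x+6$. The point $[2]Q$ has
$x=-87/64$, so $Q$ has infinite order by the Nagell--Lutz Theorem. The
multiples $[n]Q$ with $3\nmid n$ are thus infinitely many rational
points of $X$, none of which lies on a rational curve. Moreover, for any
admissible algebraic point $P$, at least twelve of the sixteen points
$P'$ with $[4]P'=P$ lie on no rational curve.

\subsection{A K3 surface}
Finally, consider the K3 surface
\[
(t^2-1)(y^2-x^3-x-1)=15 .
\]
It has constant reduction at $5$, with the same curve $E_0$, and the
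zeros of $G$ are $\pm1$. The calculation of section~\ref{gamma} goes
through with $w=-3$ or $31w^2+162w+243=0$, and with
$E_1\colon y^2=x^3+s^4x+s^5(s+3)$. So again $\Gamma=0$. The fibre over
$t=2$ is once more $y^2=x^3+x+6$. By Theorem~\ref{alternative}, if $N$
is prime to $5$, then a torsion point of order $N$ on this fibre lies on
no rational curve of degree less than $N$. Whether these points lie on
rational curves of larger degree is a question that our method leaves
open.

\end{document}
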